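\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cross}{\mathrm{Cross}}
\newcommand{\Wrap}{\mathrm{Wrap}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
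\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{The sharp noise sensitivity threshold of Bargmann-Fock percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the time at which crossing events of planar Bargmann-Fock percolation decorrelate under the Ornstein-Uhlenbeck dynamics. At scale $n$ this time is $(n^2\alpha_4(n))^{-2}$, where $\alpha_4$ is the four-arm probability. This was predicted by Garban and Vanneuville, who proved decorrelation at time $n^{-\alpha}$ for some small $\alpha>0$.

We obtain a sharp threshold for all the Gaussian fields covered by their theorem, with no further assumption on the kernel. As a consequence, we find the distance at which two parallel planes of the three-dimensional Bargmann-Fock field stop carrying information about each other's crossings.
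\end{abstract}

\maketitle

\section{Main results}

\subsection{The threshold for Bargmann-Fock percolation}

Let $f$ be the planar Bargmann-Fock field, that is, the smooth centered Gaussian field with covariance $\exp(-\frac12\|x-y\|_2^2)$. We run the stationary Ornstein-Uhlenbeck dynamics $t\mapsto f(t)$. Only its two-time law matters here:
\[
(f(0),f(t))\overset{\text{law}}{=}\big(f,\ e^{-t}f+\sqrt{1-e^{-2t}}\,f'\big),
\]
with $f'$ an independent copy of $f$. A quad $Q$ is a closed Jordan domain, bounded by finitely many smooth arcs that meet without cusps, with two disjoint boundary arcs called its left and right sides. The event $\Cross_\ell(Q)$ occurs if these sides are joined by a path in $Q\cap\{f>-\ell\}$. For a fixed quad and an integer $n$, we study
\begin{align*}
\Cov_n(t)&=\Cov\big[1_{f(0)\in\Cross_0(nQ)},1_{f(t)\in\Cross_0(nQ)}\big],\\
\Dis_n(t)&=\P\big[1_{f(0)\in\Cross_0(nQ)}\neq1_{f(t)\in\Cross_0(nQ)}\big]=2\big(\Cov_n(0)-\Cov_n(t)\big).
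\end{align*}
The following is known.
\begin{itemize}
\item Beffara and Gayet \cite[Theorem 1.1]{BG}: $\P[\Cross_0(nQ)]$ stays bounded away from $0$ and $1$.
\item Garban and Vanneuville \cite[Theorem 1.1]{GV}: for some $\alpha>0$, $\Cov_n(t)=O(n^{-\alpha})$ when $t\geq n^{-\alpha}$. In particular, crossings are noise sensitive in the sense of \cite{BKS}.
\end{itemize}
Let $\alpha_4(r,n)$ be the probability that four paths of alternating signs cross $[-n,n]^2\setminus(-r,r)^2$. We fix a sufficiently large constant $r_*$ and write $\alpha_4(n)=\alpha_4(r_*,n)$. A heuristic computation in \cite[Subsection 1.5]{GV} predicts that decorrelation takes place when $t^{-1/2}\approx n^2\alpha_4(n)$. Our main result confirms this prediction.

\begin{theorem}[See Theorem \ref{thm:gen} for other fields]\label{thm:BF}
Let $\eps_n=(n^2\alpha_4(n))^{-2}$. There is $c>0$ with the following property. For every quad $Q$ there is $C<\infty$ such that, for all large $n$ and all $t>0$,
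\begin{equation}\label{e:main}
\Dis_n(t)\leq C\,(t/\eps_n)^c\qquad\text{and}\qquad\Cov_n(t)\leq C\,(\eps_n/t)^c .
\end{equation}
Moreover, for every sequence $(t_n)$ of positive times,
\begin{equation}\label{e:iff}
\Cov_n(t_n)\to0\iff t_n/\eps_n\to\infty,\qquad\Dis_n(t_n)\to0\iff t_n/\eps_n\to0 .
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{e:iff}, the scale $\eps_n$ is optimal up to constant factors. It is the square of the corresponding expression for Bernoulli percolation \cite{GPS}, because the field moves by about $\sqrt t$ in time $t$. The Bernoulli value $\alpha_4(n)=n^{-5/4+o(1)}$ would give $\eps_n=n^{-3/2+o(1)}$. We do not compute this exponent, nor the best $c$ in \eqref{e:main}.
\end{remark}

The theorem gives the sharp form of \cite[Proposition 1.3]{GV}.

\begin{proposition}\label{p:planes}
Let $\mathbf F$ be the Bargmann-Fock field on $\R^3$ and let $P(h)=\R^2\times\{h\}$. For every quad $Q$ and every positive sequence $(h_n)$,
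\[
\Var\Big[\P\big[\mathbf F_{|P(h_n)}\in\Cross_0(nQ)\ \big|\ \mathbf F_{|P(0)}\big]\Big]\to0\iff h_n\,n^2\alpha_4(n)\to\infty .
\]
\end{proposition}

\subsection{More general fields, and the near-critical window}

From now on $f=q\star W$, where $W$ is a planar white noise. We always assume the three conditions below. They are the hypotheses of \cite[Theorem 1.9]{GV}, and they hold for the Bargmann-Fock field, whose kernel $q$ is Gaussian.

\begin{condition}[Symmetry and regularity]\label{c:sym}
The kernel $q\not\equiv0$ is invariant under the symmetries of the square. It is $\mathcal C^3$, and its derivatives of order at most $3$ are $O(|x|^{-1-\epsilon})$ for some $\epsilon>0$.
\end{condition}

\begin{condition}[Positive correlations]\label{c:fkg}
The covariance $K=q\star q$ is non-negative.
\end{condition}

\begin{condition}[Polynomial decay]\label{c:pol}
For some $\beta>2$, $|q(x)|+|\nabla q(x)|=O(|x|^{-\beta})$.
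\end{condition}

The only percolation result that we import is the box-crossing property of Muirhead and Vanneuville \cite[Theorem 1.11]{MV}: under these conditions, for every quad $Q$, $\P[\Cross_0(sQ)]$ is bounded away from $0$ and $1$ uniformly in $s\geq1$.

In this generality, $n^2\alpha_4(n)$ is replaced by a derivative with respect to the level, the analogue of the expected number of pivotal points in Russo's formula. We measure it on the torus $\T_n=(\R/n\Z)^2$ to avoid boundary terms. On $\T_n$, the field $f$ is the convolution of the periodization of $q$ with a white noise on $\T_n$. Let $\Wrap$ be the event that $\{f>0\}$ contains a loop with non-zero horizontal winding number, and set
\[
\Delta_n=\frac{d}{d\ell}\,\P_{\T_n}[f+\ell\in\Wrap]\Big|_{\ell=0}.
\]

\begin{theorem}\label{thm:gen}
Under Conditions \ref{c:sym}, \ref{c:fkg} and \ref{c:pol}, the statements \eqref{e:main} and \eqref{e:iff} hold with $\eps_n=\Delta_n^{-2}$ and with constants depending on $q$. Moreover $cn^c\leq\Delta_n\leq Cn$.

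If Condition \ref{c:pol} holds for every $\beta$, then $\Delta_n\asymp n^2\alpha_4(r_*,n)$ for every fixed, sufficiently large $r_*$.
\end{theorem}

This contains Theorem \ref{thm:BF}. It also gives the following refinement of the polynomial bound on the near-critical window in \cite[Theorem 1.10]{GV}.

\begin{proposition}\label{p:window}
For every quad $Q$, all large $n$ and all $\ell>0$, both $\P[\Cross_{-\ell}(nQ)]$ and $1-\P[\Cross_\ell(nQ)]$ are at most $C(\ell\Delta_n)^{-c}$.
\end{proposition}

\subsection{Comparison with earlier methods}

The proof in \cite{GV} uses randomized algorithms, and its exponent comes from a one-arm estimate. Sharp thresholds are known for other models. Garban, Pete and Schramm \cite{GPS} treated Bernoulli percolation through the spectral sample, an approach carried over to Voronoi percolation in \cite{Van,BPY}. Tassion and Vanneuville used differential inequalities for Bernoulli percolation \cite{TV} and for the high temperature Ising model \cite{TVb}. These arguments rest on quasi-multiplicativity of arm events down to the microscopic scale, and hence on spatial mixing and finite energy. Our fields may be analytic, and their correlations may decay only slightly faster than $|x|^{-2}$.

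We do not use microscopic quasi-multiplicativity. At each scale $r$ we approximate $f$, in a single box, by a field of range $o(r)$. The error is small \emph{relative to the influence of that box}, however large the surrounding system is (Lemma \ref{l:trunc}). This approximation cannot resolve very weak noises, but inequality \eqref{e:angle} below allows us to work with a stronger noise at small scales and to weaken it as the scale grows. This shows that a noise of amplitude $1/\Delta_n$ has an effect of order one at scale $n$ (Section \ref{s:torus}). We then turn this into a contraction inequality for $\Cov_n$ (Section \ref{s:proof}).

Several ingredients come from elsewhere. The idea of separating and gluing arms is Kesten's \cite{Kes}; see \cite{GMM} for a recent general version for colourings of tilings. Our separation lemma is based on the cluster-counting proof by van den Berg and Nolin \cite{BN} that the four-arm exponent exceeds $1$, which is in the line of \cite{AKN}. Combining truncation with Cameron-Martin shifts is taken from \cite{MV}. Bounding a covariance by the probability that a box is pivotal twice is as in \cite{AGMT,TV}.

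\subsection{The main tool: local rotations of the white noise}\label{ss:tool}

Let $U$ be a Borel set and $\theta\in[0,\pi/2]$. \emph{Rotating the noise by $\theta$ in $U$} means replacing $W$ on $U$ by $\cos\theta\,W+\sin\theta\,W'$, with $W'$ an independent copy. The dynamics at time $t$ is a rotation in the whole plane with $\cos\theta=e^{-t}$. The associated Markov operator is $P_U^\theta=(\cos\theta)^{N_U}$, where $N_U$ counts the variables of the Wiener chaos expansion that lie in $U$ (see \cite{Jan}). These operators are self-adjoint, commute, and lie between $0$ and $1$, so inequalities between them can be checked as for numbers. For a $\{0,1\}$-valued function $F$ of the noise, set
\[
\Inf_\theta(U)=\P[F\text{ changes under the rotation}]=2\langle F,(1-P_U^\theta)F\rangle .
\]
This quantity is non-decreasing in $U$ and in $\theta$, and subadditive in $U$. The pairs of noises at angles $(0,\theta/2)$ and $(\theta/2,\theta)$ have the same law, which gives the inequality of Kindler and O'Donnell \cite{KO}:
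\begin{equation}\label{e:angle}
\Inf_{\theta/2}(U)\geq\tfrac12\Inf_\theta(U).
\end{equation}
We also use the OSSS inequality \cite{OSSS}, applied to blocks of white noise as in \cite{DM}. If an algorithm determines $F$ by querying the noise in disjoint blocks $U_i$, and queries $U_i$ with probability $\delta_i$, then $\Var[F]\leq\sum_i\delta_i\Inf_{\pi/2}(U_i)$.

\medskip\noindent\textbf{Notations.} Distances are taken in the sup norm $|\cdot|$. We write $\La_r(x)=x+[-r,r]^2$ and $\La_r=\La_r(0)$, and $\Ann(r,R)$ is the closure of $\La_R\setminus\La_r$. A cluster of a set $D$ is a component of the part of $D$ where the field is positive, or of the part where it is negative. Constants $c,C$ may change from line to line and may depend on $q$. When a quad is fixed, prefactors may depend on it, but exponents do not. The integer $n$ is always large.

\section{A finite range field and two gluing lemmas}\label{s:glue}

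\subsection{The finite range field}

This subsection applies both to $\R^2$ and to $\T_n$. Let $\kappa=\min(\beta-2,1)/10$. We have $0\leq K(x)\leq C(1+|x|)^{-\beta}$ and $(\int q)^2=\int K>0$. For $r\geq1$ let
\[
\bar h_r(y)=r^{1+\kappa}(r+|y|)^{-2-\kappa}.
\]
Assume $r\leq n$ on the torus. Splitting the convolution at distance $(r+|y|)/2$ gives $K\star\bar h_r\asymp\bar h_r$, and therefore $\|q\star\bar h_r\|_2\asymp1$. Put $e_r=q\star\bar h_r/\|q\star\bar h_r\|_2$. Then
\begin{equation}\label{e:CM}
f=f_r^\perp+\xi_rh_r,\qquad\xi_r=\int e_r\,dW,\qquad h_r=q\star e_r\asymp\bar h_r,
\end{equation}
where $\xi_r$ is a standard Gaussian independent of $f_r^\perp$. Hence, if $G$ is a monotone $\{0,1\}$-valued function of the field in $\La_r$,
\begin{equation}\label{e:shift}
\P[G(f-\ell)\neq G(f+\ell)]\leq Cr\ell .
\end{equation}

We say that a centered Gaussian field $X$ has \emph{size} $v$ on a unit square if $\|X(x)\|_{L^2}\leq v$ and $\|X(x)-X(y)\|_{L^2}\leq v|x-y|$ there. Dudley's bound and Gaussian concentration \cite{AW} then give $\P[\sup|X|>uv]\leq Ce^{-cu^2}$ on this square.

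Fix a smooth $\chi$ with the symmetries of the square and $1_{\La_{1/2}}\leq\chi\leq1_{\La_1}$. Let $W^*$ be a second, independent white noise. ``The noise'' now means the pair $(W,W^*)$, and rotations act on both. For large $m$ set
\[
g=q_m\star W+p_m\star W^*,\qquad q_m=q\,\chi(10\,\cdot/m),\qquad p_m=C\|q-q_m\|_\infty^{1/2}m^{-1}\chi(\cdot/m).
\]
Then $g(x)$ depends only on the noise in $\La_m(x)$. The function $q_m\star q_m$ is supported in $\La_{m/5}$ and is at least $-2\|q\|_1\|q-q_m\|_\infty$. We can therefore choose the constant in $p_m$ so that $g$ has a non-negative covariance, and $g$ satisfies the FKG inequality \cite{Pitt}. Almost surely $g$ is $\mathcal C^2$, and its nodal set is a union of smooth curves transversal to any given smooth curve \cite{AW}. The usual planar duality thus applies to $g$.

Write $f_U$ and $g_U$ for the contributions of the noise in $U$. For every $U$,
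\begin{equation}\label{e:size}
f_U-g_U\ \text{ has size }\ Cm^{-\beta/2}\leq Cm^{-1-5\kappa}.
\end{equation}
We call a scale \emph{admissible} if, up to a bounded factor, it lies in $[m^{1+\kappa},m^{1+3\kappa}]$. We always take $m$ large in terms of the parameters that have been fixed. By \eqref{e:size}, and \eqref{e:shift} with $\ell=m^{-1-4\kappa}$, every monotone $G$ depending on a box of admissible radius satisfies
\begin{equation}\label{e:crude}
\P[G(f)\neq G(g)]\leq Cm^{-\kappa}.
\end{equation}
So $g$ has the box-crossing property at scales between $m$ and $Cm^{1+3\kappa}$, uniformly in $m$. By independence of distant annuli, at these scales
\begin{equation}\label{e:arm}
\P[\text{a cluster of $g$ crosses }\Ann(r,R)]\leq C(r/R)^c .
\end{equation}

The next lemma is our substitute for finite energy. A \emph{positive pattern} is the event that $g$ has positive crossings of finitely many given rectangles, in given directions. Its support is the union of the rectangles. Negative patterns are defined likewise.

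\begin{lemma}[Surgery]\label{l:surg}
Let $E_1,\dots,E_k$ be patterns whose supports $D_i$ are at mutual distance more than $4m$. One can modify the noise within distance $m$ of the $D_i$, independently of the rest of the noise, so that:
\begin{itemize}
\item the new noise has the law of the old one conditioned on $\bigcap_iE_i$;
\item within distance $2m$ of $D_i$, the new field $\hat g$ satisfies $\hat g\geq g$ if $E_i$ is positive and $\hat g\leq g$ if $E_i$ is negative, and $\hat g=g$ elsewhere.
\end{itemize}
Consequently, if this operation almost surely sends an event $\mathcal A$ into an event $\mathcal A'$, then $\P[\mathcal A']\geq\P[\mathcal A]\prod_i\P[E_i]$. This remains true conditionally on any part of the unmodified noise.
\end{lemma}

\begin{proof}
By independence it suffices to treat one positive pattern $E$, with support $D$. Let $U$ be the $m$-neighbourhood of $D$. For $x\in D$ and any $y$, we have $g_U(x)=g(x)$ and $\Cov[g(x),g_U(y)]=\Cov[g(x),g(y)]\geq0$. By Gaussian interpolation, as in \cite{Pitt}, increasing functions of two jointly Gaussian vectors with non-negative cross-covariances are positively correlated. By approximation, $\Cov[1_E,\Phi(g_U)]\geq0$ for every bounded increasing $\Phi$ that is continuous for the uniform norm. So conditioning on $E$ increases $g_U$ stochastically. Strassen's theorem \cite{KKO} gives a monotone coupling, which we lift to the noises in $U$ by disintegration. Finally, the new noise has density at most $1/\prod_i\P[E_i]$ with respect to the old one.
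\end{proof}

\subsection{Local pairs and switches}

Let $F$ be the indicator of either the crossing of a quad at level $0$, or $\Wrap$. Let $F_r^\pm(\phi)$ be the value of $F$ when $\phi$ is replaced by $\pm1$ on $\La_r$, and let $\Piv_r=\{F_r^+>F_r^-\}$. In this section, boxes are assumed to lie inside the quad or to be embedded in the torus.

Write $\phi\preceq_R\phi'$ if any two points of $\partial\La_R$ that are joined in $\La_R$ by a $\phi$-positive path are also joined in $\La_R$ by a $\phi'$-positive path. If $\phi=\phi'$ outside a compact subset of the interior of $\La_R$, rerouting paths shows that
\begin{equation}\label{e:order}
\phi\preceq_R\phi'\quad\Longrightarrow\quad F(\phi)\leq F(\phi')\ \text{ and }\ \phi\preceq_{R'}\phi'\text{ for all }R'\geq R .
\end{equation}

Let $s$ be admissible. A \emph{local pair of radius $s$} is a pair $(g^0,g^1)$ of one of two kinds.
\begin{itemize}
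\item $g^0=g$, and $g^1$ is obtained by rotating the noise by $\theta$ in $\La_s$.
\item $g^0$ and $g^1$ are obtained by replacing $g$ by $-1$ and by $+1$ on a box $\La_r\subseteq\La_s$.
\end{itemize}
In both cases $g^0=g^1=g$ outside $\La_{2s}$. For admissible $R\geq10s$, the pair is a \emph{switch at scale $R$} if
\begin{itemize}
\item $g^1$ has a positive left-right crossing of $H_R=[-2R,2R]\times[-R,R]$,
\item $g^0$ has a negative top-bottom crossing of $V_R=[-R,R]\times[-2R,2R]$,
\item $g^0\preceq_Rg^1$.
\end{itemize}
Set
\[
\iota(R)=\P[g^1\not\preceq_Rg^0],\qquad\sigma(R)=\P[\text{switch at scale }R]\leq\iota(R).
\]
For pairs of the first kind we write $\iota_\theta(s,R)$ and $\sigma_\theta(s,R)$. Such pairs are exchangeable.

A positive vertical crossing of $[3R/2,2R]\times[-R,R]$ meets every left-right crossing of $H_R$, and stays at distance $R/2$ from $V_R$. The same holds at the other three ends of a switch. Lemma \ref{l:surg} thus extends a switch from scale $R$ to any scale in $[R,8R]$, at bounded cost and without touching $\La_R$. By iteration, there is a constant $C_1$ such that, for $10s\leq\rho\leq R$,
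\begin{equation}\label{e:extend}
\sigma(R)\geq\P[\text{switch at scale }R,\ g^0\preceq_\rho g^1]\geq c(\rho/R)^{C_1}\sigma(\rho).
\end{equation}

We say that $\Ann(\rho,4\rho)$ is \emph{$\eta$-good} if some $u\in[2\rho,3\rho]\cap\eta\rho\Z$ has the following two properties.
\begin{itemize}
\item[(out)] The nodal arcs of $g$ crossing $\Ann(\rho,u-\eta\rho)$ extend to disjoint nodal arcs $\gamma_i$ crossing $\Ann(\rho,u)$, whose endpoints $z_i\in\partial\La_u$ satisfy $\dist(z_i,\gamma_j)>\eta\rho$ for $i\neq j$.
\item[(in)] The same holds for the nodal arcs crossing $\Ann(u+\eta\rho,4\rho)$, extended inwards to $\partial\La_u$.
\end{itemize}

\begin{lemma}[Separation; see Appendix \ref{a:sep}]\label{l:sep}
For every $\delta>0$ there is $\eta>0$ such that, for admissible $\rho$, the annulus $\Ann(\rho,4\rho)$ is $\eta$-good with probability at least $1-\delta$.
\end{lemma}

Both gluing lemmas use the following \emph{four-group surgery}. In the situation (out) or (in), the clusters $\mathcal C_1,\mathcal C_2,\dots$ crossing the shorter annulus alternate in sign. We label them so that $\mathcal C_i$ borders $\gamma_i$. Each $\mathcal C_i$ is prolonged, by a path of its own sign running along $\gamma_i$, to a point next to $z_i$. Suppose that two distinct positive crossing clusters are selected. They split the negative ones into two non-empty groups. Counting each selected cluster as a group, we get four groups of alternating signs.

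For each group, we create a circuit of its sign around each of its points $z_i$, inside $\La_{\eta\rho/3}(z_i)$. We join these circuits together and lead them to a prescribed target. The connections use corridors of width $c(\eta)\rho$, which lie on the side of $\partial\La_u$ opposite to the $\gamma_i$, and stay at distance $c(\eta)\rho$ from $\partial\La_u$ and from the corridors of the other groups. This is possible when the four targets have the same cyclic order as the groups. The prolongation of $\mathcal C_i$ meets only modifications of its own sign, so it survives, and it crosses its circuit. The shorter annulus and everything beyond it are untouched. After rounding the $z_i$ to precision $\eta\rho/100$, one of $C(\eta)$ deterministic families of patterns does the job. By Lemma \ref{l:surg}, box-crossing and FKG, the surgery costs a factor $c(\eta)$ in probability.

\begin{lemma}[Inner gluing]\label{l:in}
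For every $p>0$ there is $C_p$ such that $\iota(R)\leq C_p\,\sigma(R)+C_p(s/R)^p$.
\end{lemma}

\begin{proof}
Let $R=4\rho\geq80s$. Suppose that $g^1\not\preceq_Rg^0$ and that $\Ann(\rho,4\rho)$ is $\eta$-good. Put $v=u-\eta\rho$. By \eqref{e:order}, $g^1\not\preceq_vg^0$. So $\La_v$ has a $g^1$-positive crosscut whose endpoints are separated by a $g^0$-negative crosscut. These crosscuts meet, necessarily in $\La_{2s}$. Their four ends therefore lie in four distinct clusters crossing $\Ann(\rho,v)$, with alternating signs. Select the two positive ones and perform the four-group surgery. Each group is joined up inside $\La_R$. The positive groups are then led to the two short sides of $H_R$, within $H_R$, and the negative groups to those of $V_R$, within $V_R$. The new pair has the two crossings required of a switch.

Suppose that $\hat g^0\not\preceq_R\hat g^1$. Then a $\hat g^1$-negative crosscut $\Gamma$ of $\La_R$ separates the endpoints of a $\hat g^0$-positive crosscut. As $\Gamma$ enters $\La_{2s}$, each of its endpoints is joined outside $\La_{2s}$ to one of the two negative groups. If it is the same group for both, the endpoints of $\Gamma$ are joined in $\La_R$ by a $\hat g^0$-negative path, which is impossible. Otherwise $\hat g^1$ has a negative top-bottom crossing of $V_R$, which is incompatible with its positive crossing of $H_R$. So the new pair is a switch.

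The event $\{g^1\not\preceq_{\rho/2}g^0\}$ is independent of the field in $\Ann(\rho,4\rho)$. Hence
\[
\iota(R)\leq C_\delta\,\sigma(R)+\delta\,\iota(R/8).
\]
We choose $\delta=8^{-C_1-p}$, iterate, and use \eqref{e:extend}.
\end{proof}

\begin{lemma}[Outer gluing]\label{l:out}
Let $10s\leq\rho\leq R$ be admissible. Let $\phi$ be a continuous field such that $\phi-g$ vanishes on $\La_{20R}$ and depends only on the noise outside $\La_{20R}$. Set $F^i=F(\phi+g^i-g)$, and let $\mathcal G$ be generated by the noise outside $\La_{18R}$. For every $\delta>0$,
\[
\P[F^0<F^1,\ g^0\preceq_\rho g^1\mid\mathcal G]\geq c_\delta\,(\rho/R)^{C_1}\sigma(\rho)\big(\P[\phi\in\Piv_{4R}\mid\mathcal G]-\delta\big).
\]
\end{lemma}

\begin{proof}
Suppose that the event in \eqref{e:extend} occurs, that $\phi\in\Piv_{4R}$, and that $\Ann(4R,16R)$ is $\eta$-good. The first event depends only on the noises in $\La_{3R}$, and the other two on the noise outside $\La_{3R}$. The third is independent of $\mathcal G$. It is therefore enough to produce $F^0<F^1$ by a surgery that does not touch $\La_R$.

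Use (in), and put $v=u+4\eta R$. We have $F_v^+(\phi)=1$ and $F_v^-(\phi)=0$. There are two positive clusters crossing $\Ann(v,16R)$ such that joining them in $\La_{16R}$ forces $F=1$. For a quad, take the first and last visits of a crossing to $\La_v$. On the torus, split a wrapping loop into its excursions from $\La_v$, and keep one with non-zero horizontal winding number. The two clusters are distinct because $F_v^-(\phi)=0$. Select them and perform the four-group surgery, with the four ends of the switch as targets. Afterwards $F^1=1$.

In the field with index $0$, all the negative clusters crossing $\Ann(v,16R)$ are now connected inside $\La_{16R}$. So no two distinct positive crossing clusters are connected there. A positive passage through $\La_{16R}$ that visits $\La_v$ thus enters and leaves by the same crossing cluster, and can be rerouted outside $\La_v$. Hence $F^0\leq F_v^-(\phi)=0$.
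\end{proof}

\section{Proof that a rotation of angle \texorpdfstring{$1/\Delta_n$}{1/Delta} is felt at scale \texorpdfstring{$n$}{n}}\label{s:torus}

The aim of this section is the following statement. It holds for every $m$ such that the scales involved are admissible.

\begin{proposition}\label{p:local}
There are constants $r_0$ and $M\geq10$ such that:
\begin{itemize}
\item[(i)] $\sigma_\theta(s,r)\leq C\theta\Delta_n(r/n)^c+Cr^{-c}$ for $r_0\leq r\leq n/1000$ and $s\leq r/10$;
\item[(ii)] $\sigma_{1/\Delta_n}(r/M,r)\geq c$ for $n/2000\leq r\leq n/1000$;
\item[(iii)] $c(n/L)^c\leq\Delta_n/\Delta_L\leq C(n/L)^C$ for all large integers $L\leq n$.
\end{itemize}
\end{proposition}

We work on $\T_n$ with $F=1_{\Wrap}$. For the function $F(f)$, put
\[
\mu(r,\theta)=\Inf_\theta(\La_r),\qquad\mu(r)=\mu(r,\pi/2),\qquad\lambda=\Delta_n/n^2,
\]
where $\La_r=\T_n$ if $r\geq n/2$. Subadditivity and translation invariance give
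\begin{equation}\label{e:sub}
\mu(R,\theta)\leq4(R/r)^2\mu(r,\theta)\qquad\text{for }R\geq r.
\end{equation}

\step{1} We begin with two a priori bounds: for $1\leq r\leq n$,
\begin{equation}\label{e:apriori}
\mu(r,\theta)\leq C\theta r^2\lambda,\qquad\mu(r)\geq c(r/n)^{2-c}.
\end{equation}
Together with \eqref{e:shift}, they imply $cn^c\leq\Delta_n\leq Cn$.

The first bound is a local version of an inequality of Ledoux \cite{Led}. Let $T=\sup\{\ell:F(f-\ell)=1\}$, so that $F(f)=1_{T>0}$. The spatial mean of $f$ is a non-degenerate Gaussian, independent of $f$ minus its mean. Hence $T$ has a continuous positive density, whose value at $0$ is $\Delta_n$. Moreover $T$ is $1$-Lipschitz in $f$ for the uniform norm. Let $DT\in L^2(\T_n)$ be its gradient with respect to $W$, and tile $\T_n$ by unit squares $B$. If $\|u1_B\|_2\leq1$ for all $B$, then $\|q\star u\|_\infty\leq C$. By duality, $\sum_B\|1_BDT\|_2\leq C$. Along a rotation, the velocity of the noise is a white noise independent of its position. So, for a smooth increasing function $\Theta$, a rotation by $\theta$ in $B$ changes $\Theta(T)$ by at most $\theta\,\E[\Theta'(T)\|1_BDT\|_2]$ in $L^1$. Summing over $B$ and letting $\Theta\to1_{(0,\infty)}$ gives $n^2\mu(1/2,\theta)\leq C\theta\Delta_n$. We conclude by \eqref{e:sub}.

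For the second bound, take $n=m^{1+2\kappa}$ and tile $\T_n$ by $k^2$ equal squares, with $k\leq n^{\kappa/4}$. Box-crossing and FKG give $\Var[F(g)]\geq c$. We determine $F(g)$ by exploring the positive clusters that meet a uniformly chosen vertical circle. By \eqref{e:arm}, each square is queried with probability at most $Ck^{-c}$. The OSSS inequality and \eqref{e:crude} give $c\leq Ck^{2-c}(\mu(n/2k)+m^{-\kappa})$, and so $\mu(n/2k)\geq ck^{c-2}$. This is the claim for $r\geq n^{1-\kappa/4}$. By \eqref{e:sub} it extends to all $r\geq1$, with a smaller $c$.

\step{2} We now replace $f$ by $g$ in one box. Let $r\leq n/1000$ be admissible and put $R=200r$. Let $\psi:\T_n\to[0,1]$ be continuous, equal to $0$ on $\La_{R/2}$ and to $1$ outside $\La_{3R/4}$. Define
\[
\tilde f=g_{\La_R}+\psi\,f_{\La_R^c}.
\]
Then $\tilde f-g$ vanishes on $\La_{100r}$ and depends only on the noise outside $\La_R$.

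\begin{lemma}[See Appendix \ref{a:trunc}]\label{l:trunc}
There is $r_0$ such that, for $r_0\leq r\leq n/1000$:
\begin{itemize}
\item[(a)] $\P[F(f)\neq F(\tilde f)]\leq Cr^{-\kappa/2}\mu(r)$;
\item[(b)] $\P[f\in\Piv_\varrho]\asymp\P[\tilde f\in\Piv_\varrho]\asymp\mu(r)$ for $2r\leq\varrho\leq20r$;
\item[(c)] $\mu(r)\geq c\lambda$.
\end{itemize}
\end{lemma}

Apply Lemma \ref{l:out} to $\phi=\tilde f$, with both of its scales equal to $r$, and integrate over the $\mathcal G$-measurable event $\{\tilde f\in\Piv_{20r}\}$. By (b), for a small fixed $\delta$,
\[
\P[F^0<F^1]\geq c_\delta\,\sigma_\theta(s,r)\big(\P[\tilde f\in\Piv_{4r}]-\delta\,\P[\tilde f\in\Piv_{20r}]\big)\geq c\,\sigma_\theta(s,r)\mu(r).
\]
By (a), the left side is at most $\mu(r,\theta)+Cr^{-\kappa/2}\mu(r)$. Thus
\begin{equation}\label{e:sigma}
\sigma_\theta(s,r)\leq Cx(r,\theta)+Cr^{-\kappa/2},\qquad\text{where}\quad x(r,\theta):=\frac{\mu(r,\theta)}{\mu(r)}.
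\end{equation}
By \eqref{e:apriori},
\begin{equation}\label{e:x}
x(r,\theta)\leq C\theta\Delta_n(r/n)^c .
\end{equation}
This proves (i).

\step{3} We show that small influences are almost additive: there are $a,x_0>0$ such that, if $r_0\leq r\leq n/1000$ and $x=x(r,\theta)\in[r^{-a},x_0]$, then
\begin{equation}\label{e:add}
\mu\big((2+x^a)r,\theta\big)\geq(4-x^a)\,\mu(r,\theta).
\end{equation}

Take $a=\min(\kappa/4,1/(10+2C_1))$, $\eta=x^a$ and $r=m^{1+2\kappa}$. Write $\tilde F=F(\tilde f)$ and $D_U=1-P_U^\theta$. The box $\La_{(2+\eta)r}$ contains four translates $B_1,\dots,B_4$ of $\La_r$ at mutual distance $2\eta r$. Tile them by squares $b$ of radius $s\asymp\eta^2r$, which is admissible. Bonferroni's inequality and $D_{B_i}\leq\sum_{b\subseteq B_i}D_b$ give
\begin{equation}\label{e:bonf}
D_{\La_{(2+\eta)r}}\geq\sum_iD_{B_i}-\sum_{i<j}\ \sum_{b\subseteq B_i,\ b'\subseteq B_j}D_bD_{b'} .
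\end{equation}
With superscripts indicating where the noise is rotated,
\[
\langle\tilde F,D_bD_{b'}\tilde F\rangle=\tfrac14\E\big[(\tilde F-\tilde F^b-\tilde F^{b'}+\tilde F^{b\cup b'})^2\big].
\]
By \eqref{e:order}, the second difference vanishes unless three events occur. The rotation in $b$ must change the boundary connections of the concentric box of radius $\eta r/2$. The same must hold for $b'$. Finally, we need $\tilde f\in\Piv_{4r}$. These events depend on disjoint parts of the noise, so
\[
\langle\tilde F,D_bD_{b'}\tilde F\rangle\leq C\,\iota_\theta(s,\eta r/2)^2\mu(r).
\]
Note that $r^{-\kappa/2}\leq x^2$. Lemma \ref{l:in} with $p=1/a$, followed by \eqref{e:extend} and \eqref{e:sigma}, gives $\iota_\theta(s,\eta r/2)\leq C\eta^{-C_1}x$. There are at most $C\eta^{-8}$ pairs $(b,b')$. By \eqref{e:bonf} and Lemma \ref{l:trunc}(a),
\[
\mu((2+\eta)r,\theta)\geq4\mu(r,\theta)-C\eta^{-8-2C_1}x^2\mu(r)\geq(4-Cx^{2a})\mu(r,\theta).
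\]
This gives \eqref{e:add} if $x_0$ is small.

\step{4} We prove that
\begin{equation}\label{e:felt}
\mu(n,1/\Delta_n)\geq c .
\end{equation}
Fix a large $r_1\geq r_0$ and a small $c_1>0$. Let $\theta_*$ be the number of the form $2^{-j}\pi/2$ such that $c_1/2<\theta_*\Delta_n\leq c_1$. Start from $(r,\theta)=(r_1,\pi/2)$ and repeat the following move as long as $r\leq n/1000$:
\begin{itemize}
\item if $\theta>\theta_*$ and $x(r,\theta)>r^{-a/2}$, replace $\theta$ by $\theta/2$;
\item otherwise, replace $r$ by $(2+x(r,\theta)^a)r$.
\end{itemize}
We follow the quantity $\Psi=\mu(r,\theta)/(\theta r^2)$. By \eqref{e:angle}, a move of the first type does not decrease it. At a move of the second type, \eqref{e:x} gives
\[
x\leq r^{-a/2}+Cc_1(r/n)^c .
\]
Since $r$ at least doubles at each such move, we can choose $r_1$ and $c_1$ so that $x\leq x_0$ at each of them and so that the sum of $x^a$ over all of them is at most $1/4$. If also $x\geq r^{-a}$, then \eqref{e:add} shows that the move multiplies $\Psi$ by at least $1-2x^a$.

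We check by induction that $x\geq r^{-a}$ at every move of the second type. The very first move is of the first type, because $x(r_1,\pi/2)=1$. Let $r'\leq r$ be the radius at the latest move of the first type. By \eqref{e:angle}, $x(r',\theta)\geq\frac12(r')^{-a/2}$. By the induction hypothesis, $\Psi$ has lost at most a factor $2$ since that move. By \eqref{e:sub}, $\mu(r)/r^2\leq4\mu(r')/(r')^2$. Therefore
\[
x(r,\theta)\geq\tfrac18x(r',\theta)\geq\tfrac1{16}r^{-a/2}\geq r^{-a}.
\]

So the final value of $\Psi$ is at least half of the initial one, which is at least $c\lambda$ by Lemma \ref{l:trunc}(c). If necessary, we halve $\theta$ further until it equals $\theta_*$. Since now $r>n/1000$, we get $\mu(r,\theta_*)\geq c\theta_*n^2\lambda\geq c$. This proves \eqref{e:felt}.

\step{5} Let $n/2000\leq r\leq n/1000$ and $\theta=1/\Delta_n$. By \eqref{e:felt} and \eqref{e:sub}, then \eqref{e:crude} and \eqref{e:order}, and finally Lemma \ref{l:in} with $p=3$,
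\[
cM^{-2}\leq\mu(r/M,\theta)\leq2\iota_\theta(r/M,r)+Cm^{-\kappa}\leq C\sigma_\theta(r/M,r)+CM^{-3}+Cm^{-\kappa}.
\]
Taking $M$ large gives (ii).

For (iii), let $r=L/1000=m^{1+2\kappa}$. Item (ii) for $L$ and item (i) for $n$ give $c\leq C(\Delta_n/\Delta_L)(L/n)^c$. If $L\leq n\leq2L$, item (ii) for $n$ and item (i) for $L$ give $c\leq C\Delta_L/\Delta_n$. Iterating the last bound completes the proof of Proposition \ref{p:local}. \qed

\section{Proof of sharp noise sensitivity}\label{s:proof}

We prove the first part of Theorem \ref{thm:gen}. We return to the plane, fix a quad $Q$, take $n=m^{1+2\kappa}$, and let $F=1_{g\in\Cross_0(nQ)}$. By \eqref{e:crude}, replacing $f$ by $g$ changes $\Dis_n$ and $\Cov_n$ by at most $Cn^{-c}$. The boundary of the quad is handled by the next lemma.

\begin{lemma}[See Appendix \ref{a:bdry}]\label{l:bdry}
If $\eta\leq1$ and $\eta n$ is admissible, the $\eta n$-neighbourhood $U$ of $\partial(nQ)$ satisfies $\Inf_{\pi/2}(U)\leq C\eta^c$.
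\end{lemma}

\step{1} We start with stability. Let $\cos\theta=e^{-t}$, so that $\theta\leq C\sqrt t$. We may assume that $\theta\Delta_n$ is small. Cover the part of $nQ$ at distance more than $\eta n$ from the boundary by $C\eta^{-4}$ squares of radius $\eta^2n$. By subadditivity, \eqref{e:order} and Lemma \ref{l:bdry},
\[
\Dis_n(t)\leq Cn^{-c}+C\eta^c+C\eta^{-4}\iota_\theta(\eta^2n,\eta n/2).
\]
Lemma \ref{l:in} with $p=5$, \eqref{e:extend} and Proposition \ref{p:local}(i) give
\[
\iota_\theta(\eta^2n,\eta n/2)\leq C\eta^{-C_1}(\theta\Delta_n+n^{-c})+C\eta^5 .
\]
Taking $\eta$ to be a small power of $\theta\Delta_n+n^{-c}$, we obtain $\Dis_n(t)\leq C(t\Delta_n^2)^c+Cn^{-c}$. This is the first bound in \eqref{e:main} when $t\geq n^{-4}$.

For smaller $t$, let $T(\phi)=\sup\{\ell:\phi-\ell\in\Cross_0(nQ)\}$. The gradient of $T(f)$ with respect to $W$ has norm at most $\|q\|_2$. Since $1-e^{-tk}\leq tk$, the chaos expansion gives
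\begin{equation}\label{e:T}
\E\big[(T(f(t))-T(f(0)))^2\big]\leq Ct .
\end{equation}
With \eqref{e:shift}, this yields $\Dis_n(t)\leq Cn\ell+Ct/\ell^2$ for all $\ell>0$. Hence $\Dis_n(t)\leq C(n^2t)^{1/3}\leq Ct^{1/6}$ when $t\leq n^{-4}$, which is enough.

\step{2} We turn to sensitivity. Let $\Gamma(t)$ be the analogue of $\Cov_n(t)$ for $g$. For an integer $L\in[n^{1-\kappa/2},n]$, set
\[
\theta=1/\Delta_L,\qquad t_L=-\log\cos\theta\asymp\Delta_L^{-2},\qquad\rho=L/1000,\qquad d=\sqrt{n\rho}.
\]
In Steps 2 to 4 we prove that, for some constant $\gamma>0$,
\begin{equation}\label{e:contract}
\Gamma(t_L)\leq C\big(\Gamma(\gamma t_L)-\Gamma(t_L)\big)+C'(L/n)^c,
\end{equation}
where only $C'$ depends on $Q$.

Write $P_U=P_U^\theta$, $P=P_{\R^2}$ and $\|X\|_*^2=\langle X,PX\rangle$. If $|X|\leq X'$ then $\|X\|_*\leq\|X'\|_*$. The operator $\E_U=P_U^{\pi/2}$, which integrates out the noise in $U$, contracts $\|\cdot\|_*$. Let $\mathcal X$ be the set of $x\in2\rho\Z^2$ such that $\La_d(x)$ lies in the interior of $nQ$. Let $\Piv_r(x)$ be the pivotal event for $\La_r(x)$, and put
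\[
R_j=5^j\rho,\qquad\pi_j(x)=\|1_{\Piv_{4R_j}(x)}\|_*^2 .
\]
Thus $\pi_j(x)$ is the probability that $\La_{4R_j}(x)$ is pivotal at both times $0$ and $t_L$.

The squares $\La_\rho(x)$, $x\in\mathcal X$, and the $2d$-neighbourhood of $\partial(nQ)$ cover all the noise on which $F$ depends. Also $|F-\E_{\La_\rho(x)}F|\leq1_{\Piv_{4\rho}(x)}$. Subadditivity of $U\mapsto1-\E_U$ and Lemma \ref{l:bdry} therefore give
\begin{equation}\label{e:ES}
\Gamma(t_L)\leq C'(L/n)^c+\sum_{x\in\mathcal X}\|F-\E_{\La_\rho(x)}F\|_*^2\leq C'(L/n)^c+\sum_{x\in\mathcal X}\pi_0(x).
\end{equation}

\step{3} Fix $x\in\mathcal X$ and take it as the origin. Let $b=\La_{\rho/M}$ and $B=\La_{2\rho}$. We claim that
\begin{equation}\label{e:pi}
\pi_0\leq C\langle F,P_{B^c}(1-P_b)F\rangle+C(\rho/d)^6 .
\end{equation}
Let $(g^0,g^1)$ be the pair given by the rotation of angle $\theta$ in $b$. By Proposition \ref{p:local}(ii) for $L$, it satisfies $\sigma(\rho)\geq c$. Define
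\[
X=\E\big[(F^1-F^0)1_{g^0\preceq_\rho g^1}\ \big|\ \text{noise outside }B\big].
\]
The indicator depends only on the noises in $B$, so multiplication by it commutes with $P_{B^c}^{1/2}$. Jensen's inequality gives
\begin{equation}\label{e:X}
\|X\|_*^2\leq\E\big[(P_{B^c}^{1/2}F^1-P_{B^c}^{1/2}F^0)^2\big]=2\langle F,P_{B^c}(1-P_b)F\rangle .
\end{equation}
By \eqref{e:order} there is no cancellation in $X$: it is the conditional probability of the event in Lemma \ref{l:out}. Suppose that $20R_j\leq d$. Let $\mathcal G_j$ be generated by the noise outside $\La_{18R_j}$, and let $a_j=\P[\Piv_{4R_j}\mid\mathcal G_j]$. That lemma gives
\[
\E[X\mid\mathcal G_j]\geq c_\delta5^{-C_1j}1_{a_j\geq2\delta},\qquad\text{hence}\qquad\|1_{a_j\geq2\delta}\|_*^2\leq C_\delta5^{2C_1j}\|X\|_*^2 .
\]
Now condition on the noise outside $\La_{18R_j}$ at both times $0$ and $t_L$. The conditional probability that $\Piv_{4R_j}$ holds at both times is at most the smaller of the two values of $a_j$. It vanishes unless $\Piv_{20R_j}$ holds at both times. Therefore
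\[
\pi_j\leq\|1_{a_j\geq2\delta}\|_*^2+2\delta\,\pi_{j+1}\leq C_\delta5^{2C_1j}\|X\|_*^2+2\delta\,\pi_{j+1}.
\]
We take $2\delta=5^{-2C_1-6}$ and iterate as long as $20R_j\leq d$. With \eqref{e:X}, this proves \eqref{e:pi}.

\step{4} We insert a little noise in $B$. Let $\theta'=\epsilon\theta$, and write $P'_U=P_U^{\theta'}$ and $P'=P'_{\R^2}$. Tile $B$ by $N^2$ equal squares $b'$. Then
\begin{equation}\label{e:insert}
P_{B^c}(1-P_b)\leq P'(1-P_b)+\sum_{b'}P_{B^c}(1-P'_{b'}).
\end{equation}
The number $2\langle F,P_{B^c}(1-P'_{b'})F\rangle$ is the expected product of two increments of $F$. They come from the same rotation in $b'$, applied to two noises that agree in $B$ and differ by a rotation of angle $\theta$ outside $B$. The product vanishes unless two events occur. First, in the first noise, the rotation must change the boundary connections of the box of radius $\rho$ concentric with $b'$. Second, $\Piv_{4\rho}$ must hold for both noises. These events are independent, and the second has probability $\pi_0$. By Lemma \ref{l:in} and Proposition \ref{p:local}(i) for $L$,
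\[
\sum_{b'}\langle F,P_{B^c}(1-P'_{b'})F\rangle\leq N^2\iota_{\theta'}(2\rho/N,\rho)\,\pi_0\leq CN^2(\epsilon+n^{-c}+N^{-3})\,\pi_0 .
\]
We fix $N$ large and then $\epsilon$ small, so that this term can be absorbed in the left side of \eqref{e:pi}. With \eqref{e:insert}, we get
\[
\pi_0(x)\leq C\langle F,P'(1-P_{x+b})F\rangle+C(\rho/d)^6 .
\]
We sum over $x\in\mathcal X$. The error terms add up to at most $C'(n/\rho)^2(\rho/d)^6=C'\rho/n$. Let $t'=-\log\cos\theta'$, so that $ct_L\leq t'\leq t_L$. The squares $x+b$ are disjoint. So, on the $k$-th chaos, the operator $\sum_xP'(1-P_{x+b})$ is at most
\[
t_Lk\,e^{-t'k}\leq C(e^{-t'k/2}-e^{-t'k})\leq C(e^{-t'k/2}-e^{-t_Lk}).
\]
Together with \eqref{e:ES}, this proves \eqref{e:contract}.

\step{5} Let $L_j=\lfloor nA^{-j}\rfloor$. By Proposition \ref{p:local}(iii), if the constant $A$ is large then $t_{L_{j-1}}\leq\gamma t_{L_j}$. Since $\Gamma$ is non-increasing, \eqref{e:contract} gives
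\[
\Gamma(t_{L_j})\leq(1-c)\Gamma(t_{L_{j-1}})+C'A^{-cj}.
\]
Hence $\Gamma(t_{L_j})\leq C'e^{-cj}$ for $j\leq c\log n$. Proposition \ref{p:local}(iii) also gives $t_{L_j}\leq C^{j+1}\Delta_n^{-2}$. Therefore
\[
\Cov_n(t)\leq C'(t\Delta_n^2)^{-c}+C'n^{-c}.
\]
Since $\Delta_n\leq Cn$, this is the second bound in \eqref{e:main} for $t\leq1$. For $t\geq1$ we use $\Cov_n(t)\leq e^{1-t}\Cov_n(1)$.

Finally, $\Cov_n(0)\geq c$, and $\Cov_n(t)/\Cov_n(0)$ is an average of exponentials $e^{-tk}$. So, for every integer $j\geq1$,
\[
\frac{\Cov_n(jt)}{\Cov_n(0)}\geq\Big(\frac{\Cov_n(t)}{\Cov_n(0)}\Big)^j,\qquad\Dis_n(jt)\leq j\,\Dis_n(t).
\]
With \eqref{e:main}, these show that $\Cov_n(u\eps_n)$ and $\Dis_n(u\eps_n)$ are both bounded away from $0$ for each fixed $u>0$. By monotonicity in $t$, \eqref{e:iff} follows. \qed

\section{The four-arm probability, and proofs of Propositions \ref{p:planes} and \ref{p:window}}

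\begin{proof}[End of the proof of Theorem \ref{thm:gen}]
Assume Condition \ref{c:pol} for every $\beta$. Fix $r_*\geq2r_0$, and let constants depend on it. Take $n=m^{1+2\kappa}$, $s=m^{1+\kappa}$ and $R=n/1000$. Consider the local pair obtained by setting $g$ to $\mp1$ on $\La_{r_*}$. For this pair, $\iota(n)$ is the probability that $g$ has four alternating arms in $\Ann(r_*,n)$.

By \eqref{e:size}, outside an event of probability $O(n^{-3})$ we have $|f-g|\leq n^{-5}$ on $\La_n$, and likewise on $\T_n$. Consider the critical values of the planar fields $f$ and $g$ on $\Ann(r_*,n)$, including those of their restrictions to the sides and the values at the corners. By the Kac-Rice formula \cite{AW}, the probability that one of them lies in $[-2n^{-5},2n^{-5}]$ is $O(n^{-3})$. When none does, four alternating arms of either field can be deformed into arms on which its absolute value exceeds $n^{-5}$. These are also arms for the other field. Hence $\alpha_4(r_*,n)=\iota(n)+O(n^{-3})$.

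On the torus, let $p=\P[g\in\Piv_{r_*}]$. By \eqref{e:shift}, $p=\P[f\in\Piv_{r_*}]+O(n^{-3})$. Lemma \ref{l:trunc}(b,c) and \eqref{e:apriori} then give $p\asymp\lambda\geq cn^{-2}$. Similarly $\P[g\in\Piv_{4R}]\geq c$. By Lemma \ref{l:out}, \eqref{e:order}, and Lemma \ref{l:in} with a large exponent,
\[
c\,\sigma(R)\leq p\leq\iota(R)\leq C\sigma(R)+O(n^{-3}).
\]
By \eqref{e:extend}, we also have $c\,\sigma(R)\leq\sigma(n)\leq\iota(n)\leq\iota(R)$. So $\alpha_4(r_*,n)\asymp\lambda=\Delta_n/n^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:planes}]
The pair $(\mathbf F_{|P(0)},\mathbf F_{|P(h)})$ has the law of $(f(0),f(h^2/2))$. As observed in \cite[Proposition 3.1]{GV}, the variance in the statement is therefore $\Cov_n(h_n^2)$, by reversibility and the semigroup property. We conclude by \eqref{e:iff}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:window}]
Let $\mathcal A=\{T(f(t))>0\}$ and $\mathcal B=\{T(f(0))\leq-\ell\}$. By \eqref{e:T}, $\P[\mathcal A\cap\mathcal B]\leq Ct/\ell^2$. By Cauchy-Schwarz, $|\Cov[1_{\mathcal A},1_{\mathcal B}]|\leq\Cov_n(2t)^{1/2}$. Since $\P[\mathcal A]\geq c$,
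\[
1-\P[\Cross_\ell(nQ)]=\P[\mathcal B]\leq Ct/\ell^2+C(t\Delta_n^2)^{-c}.
\]
We take $t=\ell/\Delta_n$. The bound on $\P[\Cross_{-\ell}(nQ)]$ is obtained in the same way.
\end{proof}

\appendix

\section{A relative truncation estimate}\label{a:trunc}

We prove Lemma \ref{l:trunc}. The difficulty is that $\mu(r)$ tends to $0$ as $n\to\infty$ for fixed $r$, so events of probability $e^{-r^c}$ cannot simply be discarded. Put $\bar\mu(r)=\mu(r)+r\lambda$, so that $\bar\mu(yr)\leq4y^2\bar\mu(r)$ for $y\geq1$. Define
\[
\pi^*(r)=\P\big[F_r^+(f+\bar h_r)>F_r^-(f-\bar h_r)\big],\qquad S=\sup_{r\geq r_0}\frac{\pi^*(r)}{\bar\mu(r)}<\infty .
\]
We bound the errors in terms of $S$, and then bound $S$ uniformly in $n$. The constants below do not depend on $r_0$.

\step{1} Let $\varrho\geq r_0$. Suppose that a field $f_1$ is independent of a $\sigma$-algebra $\mathcal H$ and that $|f-f_1|\leq Y\bar h_\varrho$ outside $\La_{2\varrho}$, where $Y\geq1$ is $\mathcal H$-measurable and $\E[Y^4]\leq C$. For $y\geq1$ let
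\[
E_y=\{F_{2\varrho}^+(f_1+y\bar h_\varrho)>F_{2\varrho}^-(f_1-y\bar h_\varrho)\}.
\]
Choose a constant $y_0$ with $\P[Y\leq y_0]\geq1/2$. We have $y\bar h_\varrho\leq\bar h_{8y\varrho}$ outside $\La_{8y\varrho}$. By independence,
\begin{equation}\label{e:Ey}
\P[E_y]\leq2\pi^*\big(8(y+y_0)\varrho\big)\leq CSy^2\bar\mu(\varrho).
\end{equation}
Suppose that another field $\phi$ also satisfies $|\phi-f_1|\leq Y\bar h_\varrho$ outside $\La_{2\varrho}$, and that $F_{2\varrho}^-\leq G\leq F_{2\varrho}^+$. Then $G(f)\neq G(\phi)$ implies $E_Y$. By \eqref{e:Ey} and Cauchy-Schwarz, every $\mathcal H$-measurable $Z\geq0$ satisfies
\begin{equation}\label{e:dec}
\E[Z\,1_{G(f)\neq G(\phi)}]\leq CS\bar\mu(\varrho)\|Z\|_{L^2}.
\end{equation}
We use this in two situations. In the first, $f_1=f_\varrho^\perp$ and $\mathcal H=\sigma(\xi_\varrho)$, as in \eqref{e:CM}. In the second, $f_1=f_{\La_\varrho^c}$ and $\mathcal H$ is generated by the noise in $\La_\varrho$ and by an independent copy of it. A suitable $Y$ then exists, by a union bound over unit squares, because
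\begin{equation}\label{e:tail}
\text{for }U\subseteq\La_\varrho,\quad f_U\text{ has size }C\varrho|y|^{-2-10\kappa}\text{ near any }y\notin\La_{2\varrho}.
\end{equation}

\step{2} Recall that $R=200r$. Let $G$ be $F$, or $F_v^\pm$ with $v\leq R$. We show that
\begin{equation}\label{e:err}
\P[G(f)\neq G(\tilde f)]\leq Cr^{-\kappa}S\bar\mu(r).
\end{equation}
With $U_j=\La_{2^jR}\setminus\La_{2^{j-1}R}$, we have
\[
f-\tilde f=(f_{\La_R}-g_{\La_R})+(1-\psi)\sum_{j\geq1}f_{U_j}.
\]
Let $\mathcal B_0$ be the event that $|f_{\La_R}-g_{\La_R}|>R^{-\kappa}\bar h_R$ somewhere. For $j\geq1$, let $\mathcal B_j$ be the event that $|f_{U_j}|>(2^jR)^{-1-\kappa}$ somewhere in $\La_{3R/4}$. The first field has size $CR^{-1-3\kappa/2}$ in $\La_{2R}$, by \eqref{e:size} and admissibility, and it obeys \eqref{e:tail} outside. The second has size $C(2^jR)^{-1-10\kappa}$ in $\La_{3R/4}$. So $\P[\mathcal B_j]\leq C\exp(-(2^jR)^c)$ for all $j\geq0$. By \eqref{e:dec} with $\varrho=2^jR$ and $Z=1_{\mathcal B_j}$,
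\[
\sum_{j\geq0}\P[\mathcal B_j,\ G(f)\neq G(\tilde f)]\leq Ce^{-r^c}S\bar\mu(r).
\]
If no $\mathcal B_j$ occurs, then $|f-\tilde f|\leq\delta h_R$ with $\delta=Cr^{-\kappa}\leq1$. Let $\tau$ be the value of $u$ at which $G(f_R^\perp+uh_R)$ jumps from $0$ to $1$. It is independent of $\xi_R$, and \eqref{e:Ey} gives $\P[|\tau|<k]\leq CSk^2\bar\mu(r)$. Hence
\[
\P[|\xi_R-\tau|\leq\delta]\leq C\delta\sum_{k\geq1}e^{-(k-2)^2/2}\,\P[|\tau|<k]\leq C\delta S\bar\mu(r).
\]
This proves \eqref{e:err}.

\step{3} Let $r\leq\varrho\leq20r$, and let $\mathcal G$ be generated by the noise outside $\La_{60r}$. On $\{\tilde f\in\Piv_\varrho\}$, a surgery creating a positive circuit in $\Ann(\varrho,2\varrho)$ forces $F(\tilde f)=1$, and one creating a negative circuit forces $F(\tilde f)=0$. So, given $\mathcal G$, both values have probability at least $c\,\P[\tilde f\in\Piv_\varrho\mid\mathcal G]$. Writing $\tilde\mu$ for the analogue of $\mu$ for $F(\tilde f)$, we get the first of the following bounds; the second holds by the finite range of $g$:
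\begin{equation}\label{e:G1}
\P[\tilde f\in\Piv_\varrho]\leq C\tilde\mu(60r),\qquad\tilde\mu(r)\leq\P[\tilde f\in\Piv_{2r}].
\end{equation}
Together with \eqref{e:err}, for $r=m^{1+2\kappa}$, this gives $\P[f\in\Piv_r]\leq C(1+r^{-\kappa}S)\bar\mu(r)$.

Let $\tau^+\leq\tau\leq\tau^-$ be the values of $u$ at which $F_r^+$, $F$ and $F_r^-$ jump along $f_r^\perp+uh_r$. Put $J=[\tau^+,\tau^-]$, so that $\P[f\in\Piv_r]=\P[\xi_r\in J]$. By translation invariance, the first chaos kernel of $F(f)$ is constant. Shifting $W$ by a constant identifies it:
\begin{equation}\label{e:first}
\E\Big[F(f)\int e\,dW\Big]=\lambda\int q\int e\qquad\text{for }e\in L^2(\T_n).
\end{equation}
If $\varphi$ is the standard Gaussian density, it follows that $\E[\varphi(\tau)]=\E[F(f)\xi_r]=\lambda\int h_r\leq Cr\lambda$. When $\dist(0,J)\leq k$, we have $\int_J\varphi\geq c_k$ if $J$ has length at least $1$, and $\varphi(\tau)\geq c_k$ otherwise. Thus
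\[
\P[\dist(0,J)\leq k]\leq C_k(1+r^{-\kappa}S)\bar\mu(r).
\]
On the other hand, $\P[\dist(0,J)\leq j]\leq CSj^2\bar\mu(r)$ for all $j\geq1$, by \eqref{e:Ey}. Since $\bar h_r\leq Ch_r$ and $J$ is independent of $\xi_r$,
\[
\pi^*(r)\leq\P[\dist(\xi_r,J)\leq C]\leq\Big(C_k+C_kr^{-\kappa}S+CS\sum_{j\geq k}j^2\,\P[|\xi_r|\geq j-C]\Big)\bar\mu(r).
\]
Choose $k$ and then $r_0$ so that the coefficient of $S$ is at most $1/2$. This covers $r_0\leq r\leq n/1000$. For larger $r$ we have $\bar\mu(r)\geq c$ by \eqref{e:apriori}. Hence $S\leq C+S/2$, and $S\leq C$.

\step{4} Let $f'$ be obtained by resampling the noise in $\La_r$, and let $Z=|W(\La_r)|/r$. Since $F(f')$ is independent of $W(\La_r)$, \eqref{e:first} and \eqref{e:dec} give
\[
cr\lambda\leq\E[Z\,1_{F(f)\neq F(f')}]\leq r^{\kappa/2}\mu(r)+C\bar\mu(r)\|Z1_{Z>r^{\kappa/2}}\|_{L^2}.
\]
After increasing $r_0$, we obtain $\bar\mu(r)\leq Cr^{\kappa/2}\mu(r)$. This gives (c). It also bounds the right side of \eqref{e:err} by $Cr^{-\kappa/2}\mu(r)$, which gives (a). With \eqref{e:G1} and \eqref{e:sub}, it gives (b). \qed

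\section{Separation of nodal lines}\label{a:sep}

Let $m\leq\rho\leq Cm^{1+3\kappa}$. Consider the clusters of $g$ in $\La_{4\rho}$ that meet $\partial\La_{4\rho}$. For a set $D$, let $Z^\pm(D)$ be the number of those of sign $\pm$ that meet $D$, and let $Z(D)=Z^+(D)+Z^-(D)$. Put $Z_\rho=Z(\La_{3\rho})$ and $Y_\rho=Z(\La_\rho)$. Given an integer $M\geq10$ with $w=\rho/M\geq m$, let $b$ range over the squares $\La_w(y)$, $y\in w\Z^2\cap\La_{2\rho}$. Set $d_b=(Z^+(b)-1)_++(Z^-(b)-1)_+$.

\begin{lemma}\label{l:count}
For every $k\geq1$, $\E\big[1_{Z_\rho\leq k}\sum_bd_b\big]\leq CkM^{1-c}$.
\end{lemma}

\begin{proof}
We follow the idea of \cite{BN}, with surgery in place of the opening of a site. By symmetry it suffices to treat positive clusters. Let $\Phi=\min(Z^+(\La_{3\rho}),k)$. Let $E_b$ be a positive pattern that creates a circuit in $y+\Ann(w,2w)$, and let $X_b=1_{E_b}-\P[E_b]$. Raising the field in the interior of $\La_{3\rho}$ can merge clusters counted by $Z^+(\La_{3\rho})$, but cannot create one. The circuit merges all those that meet $b$. By Lemma \ref{l:surg},
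\[
\E[1_{Z_\rho\leq k}(Z^+(b)-1)_+]\leq\E[\Phi]-\E[\Phi\mid E_b]=-\E[\Phi X_b]/\P[E_b],
\]
and $\P[E_b]\geq c$. Split the centers $y$ into their $36$ classes modulo $6w\Z^2$. For each class, the blocks $\La_{3w}(y)$ are part of a tiling of the plane, and $X_b$ depends only on the noise in its block. We determine $\Phi$ by exploring, block by block, the positive clusters attached to $\partial\La_{4\rho}$. Let $J_b$ be the indicator that the block of $b$ is queried. By \eqref{e:arm}, $\E[J_b]\leq CM^{-c}$. As in \cite{OS}, $\E[\Phi X_b]=\E[\Phi X_bJ_b]$, and the variables $X_bJ_b$ of one class are orthogonal. Cauchy-Schwarz bounds the sum over the class by $k(\sum_b\E[J_b])^{1/2}\leq CkM^{1-c}$.
\end{proof}

We have no BK inequality, so we also deduce the tightness of the number of crossing clusters from Lemma \ref{l:count}.

\begin{lemma}\label{l:tight}
If $\rho\geq m^{1+\kappa/2}$, then $\P[Y_\rho\geq k]\leq C(k^{-c}+m^{-c})$. The same bound holds for $Z_\rho$, and for the number of clusters, or of disjoint nodal arcs, crossing an annulus of fixed shape and admissible size.
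\end{lemma}

\begin{proof}
Each cluster counted by $Y_\rho$ meets at least $M$ squares $b$, and there are at most $25M^2$ squares. Since $d_b\geq Z(b)-2$, we have $\sum_bd_b\geq Mk/2$ when $Y_\rho\geq k\geq100M$. Covering $\partial\La_{7\rho/2}$ by squares of radius $\rho/10$, we see that $Z_\rho$ is at most the sum of a bounded number of translates of $Y_{\rho/10}$. Lemma \ref{l:count} and Markov's inequality give constants $C_0\geq2$ and $c_0\in(0,1)$ such that, for all $N\geq1$,
\[
\P[Y_\rho\geq k]\leq C_0NM^{-c_0}+C_0\,\P[Y_{\rho/10}\geq Nk].
\]
Let $J=\lfloor\epsilon\log m\rfloor$, with $\epsilon$ so small that $10^J\leq m^{\kappa/4}$ and $C_0^J\leq m^{c_0\kappa/8}$. Fix a constant $N$ such that $N^{c_0}\geq2C_0$ and $N^J\geq m^3$. For $k\geq1000$ we iterate $J$ times, using $M=\lfloor\min(N^jk/100,m^{\kappa/4})\rfloor$ at step $j=0,\dots,J-1$. This gives
\[
\P[Y_\rho\geq k]\leq Ck^{-c_0}+Cm^{-c_0\kappa/8}+C_0^Jm^{-3}\,\E[Y_{\rho/10^J}].
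\]
By Rice's formula for the zeros of $g$ on the boundary of the box, the last expectation is at most $C\rho$. This proves the first claim. The others follow by the same covering argument. For nodal arcs, note that $j\geq1$ disjoint nodal crosscuts of a box border at least $j+1$ distinct clusters.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sep}]
We show that, with probability at least $1-\delta/2$, property (out) fails for less than half of the values of $u$. The same argument applies to (in).

Consider the nodal components of $\Ann(\rho,4\rho)$ that meet both $\partial\La_\rho$ and $\partial\La_{3\rho/2}$. By Lemma \ref{l:tight}, there are at most $k(\delta)$ of them, with probability at least $1-\delta/4$. Discard each $u$ within distance $2\zeta\rho$ of the maximum of $|\cdot|$ on one of these components. If $\zeta=\zeta(\delta)$ is small and $\eta<\zeta$, this discards at most a quarter of the values. For each remaining $u$, the arcs crossing $\Ann(\rho,u-\eta\rho)$ extend to disjoint arcs crossing $\Ann(\rho,u+\zeta\rho)$.

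Cover $\Ann(2\rho,3\rho)$ by $C\zeta^{-2}$ boxes $\La_{\rho'}(x)$, with $\rho'=\zeta\rho/10$. In each $\La_{4\rho'}(x)$ consider the squares $b$ of radius $w=2\eta\rho$, where $\eta$ is chosen so that $M=\zeta/(20\eta)$ is an integer. Suppose that $z_i\in\La_{\rho'}(x)$ and $\dist(z_i,\gamma_j)\leq\eta\rho$ with $j\neq i$. The two extended arcs then contain disjoint crosscuts of $\La_{4\rho'}(x)$ that pass through a common square $b\ni z_i$. So $Z(b)\geq3$ and $d_b\geq1$. By Lemmas \ref{l:count} and \ref{l:tight}, the total number of squares with $d_b\geq1$ is at most $C(\delta)\eta^{c-1}$, with probability at least $1-\delta/4$. Each of them rules out at most five values of $u$, out of about $1/\eta$. It remains to take $\eta$ small.
\end{proof}

\section{A boundary estimate}\label{a:bdry}

We prove Lemma \ref{l:bdry} by the classical device of counting extremal points of clusters (see the appendix of \cite{LSW}). We may assume that $\eta$ is small. Let $g'$ be the resampled field. It equals $g$ outside the $2\eta n$-neighbourhoods of the four sides of $nQ$, which we call layers. Suppose that $g$ has a positive left-right crossing and that $g'$ has a negative top-bottom crossing. Such paths can meet only in a layer. So either no such crossing of $g$ avoids the top and bottom layers, or no such crossing of $g'$ avoids the left and right layers. The two cases are similar, and we treat the first.

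By duality, $g$ then has a negative path in $nQ$ whose endpoints are within $3\eta n$ of the top side and of the bottom side. Since $g$ has no negative top-bottom crossing, one endpoint $y$, say the upper one, is not joined to the corresponding side by a negative path in $nQ$. Let $\zeta\geq\sqrt\eta$ be small. By \eqref{e:arm}, the probability that this happens with $y$ within $\zeta n$ of an endpoint of a side is at most $C\zeta^c$.

Otherwise $y\in V/10$ for one of $C/\zeta$ fixed discs $V$ of radius $c\zeta n$, where $V/j$ denotes the concentric disc that is $j$ times smaller. In each such disc, $\partial(nQ)$ is a piece of the top side. In suitable orthonormal coordinates it is the zero set of $H(x)=x_2-\omega(x_1)$, with $\omega$ Lipschitz, and $H\leq0$ in $nQ\cap V$. The following event $E$ thus occurs: some negative cluster of $V$ meets $\partial V$, lies in $\{H\leq0\}$, and contains a point of $V/10$ where $H\geq-C_2\eta n$.

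Let $E_j$ be the translate of $E$ by $2C_2\eta nj$ in the second coordinate, for $1\leq j\leq J=\lfloor c'\zeta/\eta\rfloor$, with $c'$ small. If $E_j$ occurs, some negative cluster of $V/2$ joins $V/5$ to $\partial(V/2)$, and the supremum of $H$ on it lies in $[(2j-1)C_2\eta n,2jC_2\eta n]$. Different values of $j$ give different clusters. So the number of $E_j$ that occur is at most the number $Z$ of clusters of $V/2$ joining $V/5$ to $\partial(V/2)$. By stationarity and Lemma \ref{l:tight},
\[
\P[E]\leq\E[\min(1,Z/J)]\leq C(\eta/\zeta)^c .
\]
Altogether, $\Inf_{\pi/2}(U)\leq C\zeta^c+C\zeta^{-1}(\eta/\zeta)^c$. We take $\zeta$ to be a small power of $\eta$. \qed

\begin{thebibliography}{AGMT16}

\bibitem[AGMT16]{AGMT} Ahlberg, D., Griffiths, S., Morris, R. and Tassion, V. \emph{Quenched Voronoi percolation.} Adv. Math. 286, 2016.

\bibitem[AKN87]{AKN} Aizenman, M., Kesten, H. and Newman, C.M. \emph{Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation.} Comm. Math. Phys. 111, 1987.

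\bibitem[AW09]{AW} Aza\"is, J.-M. and Wschebor, M. \emph{Level sets and extrema of random processes and fields.} Wiley, 2009.

\bibitem[BG17]{BG} Beffara, V. and Gayet, D. \emph{Percolation of random nodal lines.} Publ. Math. IH\'ES 126, 2017.

\bibitem[BKS99]{BKS} Benjamini, I., Kalai, G. and Schramm, O. \emph{Noise sensitivity of Boolean functions and applications to percolation.} Publ. Math. IH\'ES 90, 1999.

\bibitem[BN20]{BN} van den Berg, J. and Nolin, P. \emph{On the four-arm exponent for 2D percolation at criticality.} arXiv:2008.01606.

\bibitem[BPY24]{BPY} Bhattacharjee, C., Peccati, G. and Yogeshwaran, D. \emph{Spectra of Poisson functionals and applications in continuum percolation.} arXiv:2407.13502.

\bibitem[DM21]{DM} Dewan, V. and Muirhead, S. \emph{Upper bounds on the one-arm exponent for dependent percolation models.} arXiv:2102.12123.

\bibitem[GMM26]{GMM} Gassmann, L., Manolescu, I. and Mohanarangan, M. \emph{Generic arm separation for planar percolation models.} arXiv:2611.26458.

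\bibitem[GPS10]{GPS} Garban, C., Pete, G. and Schramm, O. \emph{The Fourier spectrum of critical percolation.} Acta Math. 205, 2010.

\bibitem[GV20]{GV} Garban, C. and Vanneuville, H. \emph{Bargmann-Fock percolation is noise sensitive.} Electron. J. Probab. 25, no. 98, 2020. arXiv:1906.02666.

\bibitem[Jan97]{Jan} Janson, S. \emph{Gaussian Hilbert spaces.} Cambridge University Press, 1997.

\bibitem[Kes87]{Kes} Kesten, H. \emph{Scaling relations for 2D-percolation.} Comm. Math. Phys. 109, 1987.

\bibitem[KKO77]{KKO} Kamae, T., Krengel, U. and O'Brien, G.L. \emph{Stochastic inequalities on partially ordered spaces.} Ann. Probab. 5, 1977.

\bibitem[KO12]{KO} Kindler, G. and O'Donnell, R. \emph{Gaussian noise sensitivity and Fourier tails.} IEEE Conference on Computational Complexity, 2012.

\bibitem[Led94]{Led} Ledoux, M. \emph{Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space.} Bull. Sci. Math. 118, 1994.

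\bibitem[LSW02]{LSW} Lawler, G., Schramm, O. and Werner, W. \emph{One-arm exponent for critical 2D percolation.} Electron. J. Probab. 7, 2002.

\bibitem[MV20]{MV} Muirhead, S. and Vanneuville, H. \emph{The sharp phase transition for level set percolation of smooth planar Gaussian fields.} Ann. Inst. H. Poincar\'e Probab. Statist. 56, 2020.

\bibitem[OS07]{OS} O'Donnell, R. and Servedio, R. \emph{Learning monotone decision trees in polynomial time.} SIAM J. Comput. 37, 2007.

\bibitem[OSSS05]{OSSS} O'Donnell, R., Saks, M., Schramm, O. and Servedio, R. \emph{Every decision tree has an influential variable.} FOCS, 2005.

\bibitem[Pit82]{Pitt} Pitt, L.D. \emph{Positively correlated normal variables are associated.} Ann. Probab. 10, 1982.

\bibitem[TV20]{TV} Tassion, V. and Vanneuville, H. \emph{Noise sensitivity of percolation via differential inequalities.} arXiv:2011.04572.

\bibitem[TV25]{TVb} Tassion, V. and Vanneuville, H. \emph{Noise sensitivity of crossings for high temperature Ising model.} arXiv:2505.11457.

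\bibitem[Van19]{Van} Vanneuville, H. \emph{The annealed spectral sample of Voronoi percolation.} arXiv:1906.12256.

\end{thebibliography}

\end{document}
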